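\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}[1]{\vspace*{.15cm}\noindent\textbf{#1.}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\mv}{\operatorname{move}}
\newcommand{\NAND}{\operatorname{NAND}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\Large Parallel Tilt: A Universal Constructor That Is Nearly as Fast as Any Board}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
In the full tilt model, all particles on a board obey one external force, slide until they are stopped, and may bond on contact. A universal constructor is a single board that assembles any requested pattern when given a suitable sequence of tilts. The known ones dispense one tile at a time, so they spend $\Omega(n^2)$ tilts on every $n\times n$ pattern, however simple. Balanza-Martinez et al.\ raised the problem of making universal construction parallel.

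We solve this problem up to polylogarithmic factors in the number of tilts. We give one configuration $U_n$, of optimal size $O(n^2)$ and made of $1\times1$ tiles, that assembles any pattern in $O(|\pi|)+t\cdot\polylog n$ tilts. Here $\pi$ is any program that draws the pattern in time $t$ on a parallel random access machine with $O(n^2)$ bits of memory. The worst case remains $O(n^2)$ tilts, while discs, fractals and periodic structures need only polylogarithmically many. Patterns are built with nothing left over, and arbitrary connected shapes are built packed in non-bonding tiles.

We also prove a converse. One tilt of any configuration, with interlocking pieces and with bonds forming in flight, is a shortest-path computation. It follows that $U_n$ simulates every board of size up to about $n^{4/3}$ with a bounded number of labels, at polylogarithmic slowdown. Whatever such a board builds in $T$ tilts, $U_n$ builds in $T\cdot\polylog n$ tilts plus the cost of describing the board.
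\end{abstract}

\section{Introduction}

The tilt model describes a swarm of particles that can only be steered all at once~\cite{particle}. The particles lie on a grid with fixed obstacles. A tilt names one of four directions, and every particle slides that way as far as it can. When some of the particles stick together, a board becomes a small factory.

Work on such factories has followed two lines. In the first, the board is designed for one shape. Manzoor et al.~\cite{manzoor} and Becker et al.~\cite{tiltassembly} add one tile at a time and produce copies in a pipeline. Schmidt et al.~\cite{schmidt} join subassemblies in parallel, and build convex shapes in a constant number of tilts and monotone shapes in a logarithmic number. In the second line, begun by Balanza-Martinez et al.~\cite{fulltilt}, the board is fixed and the tilt sequence selects the product. Their constructor has size $O(n^2)$ and builds any $n\times n$ pattern or shape in $O(n^2)$ tilts. Later work widened the class of shapes that can be built without helper tiles~\cite{hierarchy} and treated the variant with unit steps~\cite{patterned}. The concluding section of~\cite{fulltilt} asks whether parallel assembly can be brought to universal constructors.

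By counting, most patterns need $\Omega(n^2)$ tilts on any fixed board. The question must therefore be asked pattern by pattern: \emph{how few tilts suffice for this pattern, and can one board be that fast for all patterns?} We show that the answer is governed by two quantities, the length of a description of the pattern and the parallel time needed to expand that description.

\subsection{Motivations}

\paragraph{The cost of control.}
Tilts are the only way to communicate with the board. Objects that one wants to manufacture usually have short descriptions. A constructor should accept the description and do the rest internally, in the way that a printer accepts a page description in place of a bitmap.

\paragraph{Other models of assembly.}
In the abstract tile assembly model, the number of tile types needed for a scaled shape is determined by its Kolmogorov complexity~\cite{sw}, and one tile set simulates all others~\cite{iu}. In the nubot model, whose particles are active and carry their own rules, algorithmic shapes can be grown in polylogarithmic time~\cite{nubot}. Our results are analogues of these for passive particles that all receive the same command.

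\subsection{Our Contributions in Detail}

Our first result is the constructor $U_n$ (Theorem~\ref{thm:main}). It has the same asymptotic size and the same worst-case number of tilts as the constructor of~\cite{fulltilt}. It is also a general-purpose parallel computer, with $\Theta(n^2/\log n)$ processors that can print their memory. In particular, if each pixel of a pattern can be computed in polylogarithmic time from a $K$-bit description, then $O(K)+\polylog n$ tilts suffice (Corollary~\ref{cor:local}). Table~\ref{tab:shapes} compares this with earlier constructions.

The difficulty is to do this in linear size. If each signal travels in its own corridor, only $O(n)$ bits cross the middle of an $O(n)\times O(n)$ board per tilt. This is the familiar bottleneck of planar circuits~\cite{thompson}. We avoid it by storing whole rows of data on rigid \emph{trays}, which the machine first assembles from single tiles. Shuffling the trays like a deck of cards moves $\Theta(n^2)$ bits in a constant number of tilts. Logic takes place between neighboring trays, so the walls of the board contain no gates.

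Our second result is that no other board is much faster (Theorem~\ref{thm:optimal}). The competing board may be tailored to the target, may use large pieces, and may leave any debris behind. Together the two results show that, for uniformly described boards of polynomial size, the number of tilts equals description length plus parallel time, up to polylogarithmic factors. Table~\ref{tab:comp} summarizes the simulations.

Two limitations should be noted. As in the general construction of~\cite{fulltilt}, a shape that is not a rectangle is delivered with non-bonding tiles filling the rest of its bounding box. Also, simulating an arbitrary board of size $A$ takes size $O(A^{3/2}\log A)$, so optimality concerns the number of tilts and allows a polynomial loss in size.

\begin{table}[t]\small\centering
\begin{tabular}{|c|c|c|c|c|}\hline
\textbf{Targets} & \textbf{Universal} & \textbf{Tilts} & \textbf{Size} & \textbf{Theorem}\\\hline
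Convex / monotone shapes & No & $O(1)$ / $O(\log n)$ & polynomial & \cite{schmidt}\\\hline
Patterns / all shapes & Strongly / weakly & $\Theta(n^2)$ & $O(n^2)$ & \cite{fulltilt}\\\hline
\textbf{Patterns / all shapes} & Strongly / weakly & $O(|\pi|)+t\cdot\polylog n$ & $O(n^2)$ & \ref{thm:main}\\
 & & and at most $O(n^2)$ & & \\\hline
\end{tabular}
\caption{Construction of targets in an $n\times n$ box with a constant number of colors. In the last row, $\pi$ is any parallel program that draws the target in time $t$.}
\label{tab:shapes}
\end{table}

\begin{table}[t]\small\centering
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Simulated system} & \textbf{Simulator} & \textbf{Tilts} & \textbf{Theorem}\\\hline
Boolean or threshold circuit & one board per circuit & $O(1)$ per layer & \cite{particle,general}\\\hline
Space-bounded Turing machine & one board per machine & $O(1)$ per step & \cite{general}\\\hline
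\textbf{PRAM with $O(n^2)$ bits} & $U_n$, size $O(n^2)$ & $\polylog n$ per step & \ref{lem:pram}\\\hline
\textbf{Any board of size $A$} & $U_n$, size $O(A^{3/2}\log A)$ & $\polylog n$ per tilt & \ref{thm:optimal}\\\hline
\end{tabular}
\caption{Simulations in the full tilt model.}
\label{tab:comp}
\end{table}

\paragraph{Closest earlier work.}
Becker et al.~\cite{particle} implemented dual-rail logic with tilts and used dominoes for fan-out, and we use both ideas. Avila-Jimenez et al.~\cite{general} simulate Turing machines, systolic arrays and threshold circuits. Those constructions compute bits and do not assemble shapes. Fekete et al.~\cite{permutations} permute particles using stable partitions, and our cut station applies this operation to trays. Non-bonding ``sand'' comes from~\cite{fulltilt}. From parallel computing we use the perfect shuffle~\cite{stone}, programming with Boolean operations and shifts on long vectors~\cite{ps}, routing on hypercubes~\cite{ns}, and shortest paths by separators~\cite{cohen}.

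\section{Preliminaries}

We use the model of~\cite{fulltilt}. Logarithms have base two.

\para{Boards and Configurations}
A \emph{board} is a rectangle of grid cells, each \emph{open} or \emph{blocked}. Its \emph{size} is the total number of cells. A \emph{tile} occupies an open cell and carries a label. A symmetric relation says which labels \emph{attract}. Two tiles that share an edge and attract are \emph{bonded}, and the connected components under bonding are the \emph{polyominoes}. A \emph{configuration} is a board with tiles on it.

\para{Steps and Tilts}
Fix a direction among $N,E,S,W$. A polyomino is \emph{stationary} if one of its tiles has a blocked cell directly ahead, or, recursively, has a tile of a stationary polyomino directly ahead. In a \emph{step}, all other polyominoes advance one cell, after which new bonds take effect. A \emph{tilt} repeats steps until nothing moves.

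A polyomino that crosses the border of the board is removed. We assume that nothing would have stopped it had the board been surrounded by open cells, so the exact moment of removal does not matter. This holds on every walled board, and it holds in our construction.

\para{Pictures}
Fix a constant $k\ge1$. The \emph{colors} $1,\dots,k$ are labels that all attract one another, each itself included. The label $0$, called \emph{sand}, attracts nothing. A \emph{picture} is a rectangular array with entries in $\{0,\dots,k\}$. We identify a colored connected shape with the picture that fills the rest of its bounding box with sand.

\para{Printing and Building}
A configuration \emph{prints} a picture $X$ in $T$ tilts if some sequence of at most $T$ tilts leaves a translate of $X$ on the board and no other tiles. If $X$ has no sand, the result is a single polyomino. In the terms of~\cite{fulltilt}, a configuration that prints all pictures is \emph{strongly universal} for patterned rectangles and \emph{weakly universal} for patterned shapes.

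For competing boards we ask less. A configuration \emph{builds} a colored shape in $T$ tilts if the shape is one of the polyominoes present after some sequence of at most $T$ tilts. Here the labels are arbitrary and are read as colors through a fixed map.

\para{Parallel Programs}
Throughout, $n$ is a power of two and exceeds a fixed constant; other values are rounded up. Let $\omega$ be the least power of two that is at least $4\log n$, so that $\omega$ divides $n$. Let $\mathcal M_n$ be a synchronous parallel random access machine (PRAM) with concurrent reads and exclusive writes. It has $n^2/\omega$ processors. Each knows $n$ and its own index, has a constant number of $\omega$-bit registers, and has the usual arithmetic, Boolean, shift, comparison, load, store and jump instructions. The memory consists of a constant number of \emph{banks} of $n^2$ bits: one for the program, at least one for work space, and $k+1$ for output. These constants are fixed once and for all.

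A \emph{program} is a string $\pi$ of at most $n^2$ bits, code and data together. It is placed at the start of the program bank, with the remaining memory zero. It \emph{draws} a picture $X$ in time $t\ge1$ if after $t$ steps, for each $c\in\{0,\dots,k\}$, bit $x+ny$ of output bank $c$ is $1$ exactly when $X$ has the entry $c$ at $(x,y)$.

\section{The Tray Machine}\label{sec:machine}

In this section we build a configuration that stores a constant number $r$ of two-dimensional bit arrays, applies Boolean operations and translations to them, and prints. We describe the parts first and then verify the operations. The value of $r$ is fixed in Section~\ref{sec:patterns}. Put
\[
q=4n-1=2^\kappa-1,\quad R=2r+k+3,\quad \rho=2R+4,\quad \Lambda=4\rho q,\quad L=5\Lambda,\quad H=6q .
\]
Thus $R$ and $\rho$ are constants, $\kappa=\log n+2$, and $\Lambda,L,H=O(n)$.

\subsection{The Tray Machine: Construction}

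\paragraph{Trays.}
A \emph{tray} is a rectangle with columns $0,\dots,L-1$ and rows $0,\dots,5$, from which notches of depth two are cut. All notches lie in the columns $[3\Lambda,4\Lambda)$, and the columns on either side are solid \emph{margins}. The notched part is divided into $q$ \emph{sites} of width $4\rho$. Site $x\in\{0,\dots,q-1\}$ has base column $b_x=3\Lambda+2\rho+4\rho x$ and the following notches (Figure~\ref{fig:site}).
\begin{itemize}
\item In rows $4,5$ it has \emph{slots} $1,\dots,R$, with slot $i$ in column $b_x+2i$, and a \emph{gate} in columns $b_x+\rho-2$ and $b_x+\rho-1$.
\item In rows $0,1$ it has a \emph{narrow hand} in column $b_x$, and a \emph{wide hand} in columns $b_x-\rho-1$ and $b_x-\rho$.
\end{itemize}
The machine has $q$ trays piled into a \emph{stack}, in \emph{positions} $0,\dots,q-1$ from bottom to top. The stack is \emph{flat} if all trays occupy the same columns. It is in \emph{home order} if tray $y$ is in position $y$ for all $y$. The boundary between positions $y$ and $y+1$ is \emph{interface} $y$.

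\begin{figure}[h]\centering
\begin{minipage}{0.5\textwidth}
\begin{verbatim}
5  ##################1#2#GG########
4  ##################1#2#GG########
3  ################################
2  ################################
1  #######ww#######n###############
0  #######ww#######n###############
\end{verbatim}
\end{minipage}
\caption{One site of a tray, drawn for $R=2$. Tray tiles are marked \texttt{\#}. The other symbols mark notches: slots \texttt{1} and \texttt{2}, the gate \texttt{G}, the wide hand \texttt{w} and the narrow hand \texttt{n}.}
\label{fig:site}
\end{figure}

\paragraph{Tokens and Labels.}
The notches carry \emph{tokens} of height two. A \emph{narrow token} consists of two unbonded tiles, one on top of the other. The upper tile is sand. The token is \emph{plain} if the lower tile is also sand, and is an \emph{ink token} if the lower tile has a color. A \emph{wide token} consists of a horizontal domino labeled $\beta'$ on top of a horizontal domino labeled $\beta$. Tray tiles in rows $0$ and $5$ are labeled $\tau$, and all other tray tiles are labeled $\sigma$. Apart from pairs of colors, the attracting pairs are
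\[
\sigma\sigma,\qquad \sigma\tau,\qquad \beta\beta,\qquad \beta'\beta' .
\]
So each tray is a polyomino, and there are $k+5$ labels in all. The two rows of a token meet the same obstacles and move together, until the token is discarded or printed.

\paragraph{The Maze.}
The board is a grid of $L\times H$ \emph{rooms} $(i,j)$ with $-2J-1\le i,j\le 3$, where $J$ is a constant. The first coordinate increases eastward and the second northward. The following rooms are open:
\begin{itemize}
\item \emph{corridor} $j$, for $1\le j\le J$, consisting of the rooms $(i,-2j)$ with $-2j\le i\le0$;
\item the \emph{links} $(-2j,-2j-1)$ for $0\le j<J$;
\item the \emph{return path}, consisting of $(-2J,-j)$ and $(-j,0)$ for $0\le j\le 2J$;
\item the \emph{starting bay} $\{-1,0\}\times\{1,2\}$.
\end{itemize}
A flat stack fills one room. The sequence $\langle S,W\rangle$ takes it from the west end of corridor $j<J$ to the west end of corridor $j+1$. The sequence $\langle N,E,S,W\rangle$ takes it from the west end of corridor $J$ to that of corridor $1$. So it can be brought to the west end of any corridor in $O(1)$ tilts.

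All remaining cells are blocked, except for the \emph{stations}. The station of corridor $j$ extends that corridor into the rooms $(1,-2j)$, $(2,-2j)$ and $(3,-2j)$. Within a station, columns are counted from the west side of room $(1,-2j)$. The rows of a corridor form $q$ \emph{bands} of six rows, with band $y$ holding position $y$. Every visit to a station begins with a flat stack at the west end of the corridor. The board has size $O(J^2LH)=O(n^2)$.

\paragraph{Transfer Stations.}
An offset is \emph{admissible} if it has the form $\delta=e+4\rho s$ with
\[
e\in\{2,4,\dots,2R\}\cup\{\rho-2,\ \rho-1,\ 2\rho-1\},\qquad -q\le s<q .
\]
Such an offset satisfies $|\delta|<\Lambda$. A transfer station is specified by a set $Y\subseteq\{0,\dots,q-2\}$ with no two consecutive members, and an admissible offset $\delta_y$ for each $y\in Y$. For $y\in Y$, band $y+1$ is open in the columns $[0,\Lambda+\delta_y+L)$. Every other band is open in the columns $[0,\Lambda+L)$. The visit $\langle E,N,W\rangle$ is a \emph{lift} and the visit $\langle E,S,W\rangle$ is a \emph{drop}.

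\paragraph{Cut Stations.}
A cut station is specified by a nonempty proper subset $Y$ of the positions. It uses corridor $j$ and also corridor $j+1$, which has no station of its own. It has two shafts, both starting at the ceiling of corridor $j$. The \emph{near shaft} occupies the columns $[0,L)$ and ends at the floor of corridor $j+1$. The \emph{far shaft} occupies the columns $[L+1,2L+1)$ and ends $6(q-|Y|)$ rows above that floor. Column $L$ is open only in the bands $Y$ of corridor $j$ and in the top $6|Y|$ rows of corridor $j+1$. The visit is $\langle E,S,W\rangle$.

\paragraph{The Dump Station.}
Even bands are open in the columns $[0,5\Lambda)$ and odd bands in the columns $[0,8\Lambda)$. In addition, directly below each odd band there is a \emph{chute}. It consists of rows $4$ and $5$ of the even band below, from column $6\Lambda$ to the east border of the board. The visit is $\langle E,S,E,W\rangle$.

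\paragraph{The Print Station and the Exit.}
The print station, in corridor $J-1$, is a dump station with two changes. First, a shaft is opened in the columns $[9\Lambda,9\Lambda+n)$. It spans the height of the corridor and continues $n$ rows below its floor, forming a \emph{pit}. Second, the lower row of every chute is blocked east of this shaft. The station of corridor $J$ is completely open and serves as the \emph{exit}.

\paragraph{The Initial Configuration.}
We name the $R$ slots of a site as follows. There are two slots $A^0,A^1$ for each of $r$ \emph{planes} $A$, a scratch slot $z$, an output slot $o$, and \emph{supply slots} $I_0,\dots,I_k$.

Consider a flat stack with every notch full. Each gate holds a wide token, each supply slot $I_c$ holds a narrow token with lower tile $c$, and all other notches are filled with plain tokens. This is a completely tiled $L\times H$ rectangle. The initial configuration places its tile $(x,y)$ at the cell $(2x,2y)$ of the starting bay, counted from the southwest corner. No two tiles are adjacent.

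\subsection{The Tray Machine: Formal Results}

\begin{lemma}\label{lem:facing}
Let one tray lie on another, displaced eastward by $\delta$. If $\delta=0$ or $-\delta$ is admissible, every notch at their interface faces solid tray. If $\delta=e+4\rho s$ is admissible, the same holds with these exceptions, for each $x$ with $0\le x,x+s<q$:
\begin{itemize}
\item if $e<\rho$, the narrow hand of site $x$ faces column $b_{x+s}+e$, which is a slot or one column of a gate;
\item if $e=2\rho-1$, the wide hand of site $x$ faces the gate of site $x+s$ exactly.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|\delta|<\Lambda$ and both margins have length at least $\Lambda$, every notch lies opposite the other tray. Measure columns from the base columns of the lower tray, modulo $4\rho$. Its slots and gates lie in $[2,\rho-1]$. The hands of the upper tray lie at $\delta$, $\delta-\rho-1$ and $\delta-\rho$.

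If $\delta=0$ or $-\delta$ is admissible, these three values have representatives in $[-3\rho,0]$, and so avoid $[2,\rho-1]$. Suppose $\delta$ is admissible. If $e<\rho$, the wide hand lies in $[-\rho+1,-1]$ and faces no notch. If $e=2\rho-1$, the wide hand lies at $\rho-2,\rho-1$, and the narrow hand, at $2\rho-1$, faces no notch. A hand with $x+s$ out of range faces a margin.
\end{proof}

\begin{lemma}\label{lem:stations}
Suppose that no notch ever holds two ink tokens. Then travel through the maze leaves every token in its notch, and the visits have the following effects. Each ends with a flat stack at the west end of a corridor, and no new bond forms.
\begin{enumerate}
\item A lift or drop moves tokens up or down, respectively, between the notches that face each other at the interfaces $y\in Y$ under the offsets $\delta_y$. A token moves if it fits and the receiving space is empty. At that time, a narrow token that is alone in a gate is in the east column of the gate. Nothing else changes.
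\item A cut moves the trays in the positions $Y$ to the top of the stack. It preserves their order, the order of the other trays, and the contents of all notches.
\item If all hands hold only plain tokens, a dump empties the hands of the trays in odd positions and changes nothing else.
\end{enumerate}
\end{lemma}

\begin{proof}
In a horizontal tilt, distinct trays occupy disjoint rows. Each tray therefore slides to the end of its band and carries its tokens along. A lone narrow token in a notch of width two ends at the leading side of the notch. In a vertical tilt of a flat stack, all pieces advance and stop together, because every notch faces solid tray (Lemma~\ref{lem:facing}) or comes to rest against a wall.

(1) After $E$, the offset at interface $y\in Y$ is $\delta_y$. The offset at any other interface $y$ is $-\delta_{y-1}$ if $y-1\in Y$, and $0$ otherwise. The station columns $[2\Lambda,3\Lambda)$ belong to the west margin of every tray. They are thus solid from floor to ceiling, and no tray can move vertically. Lemma~\ref{lem:facing} says which notches face each other, and the outermost notches face the floor or the ceiling. Tokens and notches both have height two, so a token either passes completely into the facing notch or stays where it is. The tilt $W$ makes the stack flat again.

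(2) After $E$, the trays in $Y$ are in the far shaft and the others are in the near shaft. Under $S$, the trays in each shaft fall and pile up with offset zero. A token falls at the same speed as its tray. When the tray lands, its hands rest on solid tray or on the floor, so no token escapes. The top of the near pile is now level with the bottom of the far pile. Under $W$, both piles slide to the west end of corridor $j+1$, one above the other.

(3) After $E$, the even trays occupy the columns $[0,5\Lambda)$ and the odd trays occupy $[3\Lambda,8\Lambda)$. All are solid in $[4\Lambda,5\Lambda)$, so none can fall. The hands of an even tray lie in $[3\Lambda,4\Lambda)$ and rest on a west margin or on the floor. The hands of an odd tray lie in $[6\Lambda,7\Lambda)$, above a chute. Under $S$ their tokens fall into the chute, while tokens in slots and gates stay put. The next tilt $E$ sends the fallen tokens off the board, and $W$ makes the stack flat.

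It remains to list the contacts. Two trays touch only along their rows $0$ and $5$, and $\tau$ does not attract itself. No token attracts a tray. When one token lies on another, a lower tile (a color, sand or $\beta$) meets an upper tile (sand or $\beta'$), and no such pair attracts. Outside the chutes, two tokens are side by side only while both are at least partly inside the same notch of width two. Then both are narrow, and one of them is plain. Inside the chutes of the dump there is only sand.
\end{proof}

We use three cut stations. The \emph{rotation}, $Y=\{0\}$, moves the bottom tray to the top. The cut $Y=\{0,\dots,q-2\}$ undoes it. The \emph{unshuffle} takes $Y$ to be the odd positions.

\paragraph{Cyclic Transfers.}
Given $e$ and a function $s$ from positions to $[-q,q)$, a \emph{cyclic} lift or drop acts between the trays in positions $y$ and $y+1\bmod q$, for every $y$, with offset $e+4\rho s(y)$. It takes $O(1)$ tilts. One transfer station handles the even interfaces and a second handles the odd ones. A rotation then brings the remaining pair of trays together at interface $q-2$, a third station handles that interface, and the rotation is undone.

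We use seven functions $s$, namely $0$ and
\[
g,\quad g-q\qquad\text{for } g(y)=1,\quad g(y)=y,\quad g(y)=(-y)\bmod q .
\]
Lemma~\ref{lem:planes} also uses transfer stations with $Y=\{0\}$ and $s=1-q$. There are $R+3$ values of $e$, so a constant number $J$ of corridors holds all the stations. From now on, ``lift from'' and ``drop into'' a notch refer to cyclic transfers with $s=0$ unless stated otherwise. Such a transfer acts in the same way at all $q^2$ sites.

\paragraph{Planes.}
We index site $x$ of tray $y$ by $(x,y)\in\Z_q^2$. The machine is \emph{at rest} if the stack is in home order and the following holds at every site. The wide hand holds a wide token. The narrow hand, the gate and the slots $z,o$ are empty. The supply slots hold their original tokens. For each plane $A$, one of $A^0,A^1$ holds a plain token and the other is empty. We write $A(x,y)=b$ if the token is in $A^b$.

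\begin{lemma}\label{lem:setup}
The initial configuration reaches rest, with all planes zero, in $O(1)$ tilts.
\end{lemma}

\begin{proof}
The tilt $E$ packs each row of tiles against the east wall of the starting bay, with empty rows still between them. The tilt $S$ lets the rows fall into room $(0,-2)$. They move in lockstep, and each has full width, so each lands flat on the one below. Two tiles become adjacent exactly if they are adjacent in the intended full stack. The bonds formed are therefore those of the trays and the dominoes. Now tilt $W$.

To empty all hands, perform a dump, a rotation, a dump, a rotation and a dump, and then undo both rotations. Every tray is in an odd position during one of the three dumps. Next, for each of the slots $z$, $o$ and $A^1$ in turn, lift from the slot and empty all hands again. Finally lift the wide tokens from the gates.
\end{proof}

The operation $\mv(i\to j)$ lifts from slot $i$ and drops into slot $j$. If the narrow hands are empty and no site has both slots occupied, it moves every token in $i$ to $j$. The next lemma makes this depend on a third slot.

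\begin{lemma}[Conditional move]\label{lem:cmove}
Let $c,i,j$ be distinct slots. Suppose that all gates and narrow hands are empty and all wide hands hold wide tokens. Suppose also that slot $c$ holds no ink token at any site, and that $j$ is empty wherever $c$ and $i$ are both occupied. Then $O(1)$ tilts move the token from $i$ to $j$ at exactly those sites where $c$ and $i$ are occupied, and change nothing else.
\end{lemma}

\begin{proof}
Perform the following operations.
\begin{enumerate}
\item Lift from $c$, and drop into the east column of the gate.
\item Drop from the wide hand into the gate.
\item Lift from $i$, drop into the west column of the gate, and drop into $i$.
\item Lift from the east column of the gate, and drop into $c$.
\item Lift from the east column of the gate, and drop into $j$.
\item Lift from the gate into the wide hand.
\end{enumerate}
Consider a site where $c$ is empty. The wide token enters the gate in step~2. In step~3 the gate is full, so a token taken from $i$ stays in the hand and is returned to $i$. Steps~4 and~5 do nothing, since a domino does not fit into the narrow hand. Step~6 retrieves the wide token.

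Now consider a site where $c$ is occupied. Its token enters the gate and keeps the wide token out. In step~3 it is in the east column, so a token taken from $i$ enters the west column. Step~4 returns the first token to $c$. In step~5 the token from $i$, if there is one, is alone in the gate. It is therefore in the east column, and it is carried to $j$. Step~6 does nothing.

The token from $c$ is plain, so no gate holds two ink tokens and Lemma~\ref{lem:stations} applies throughout.
\end{proof}

We denote this operation by $\mv(i\to j\mid c)$.

\begin{lemma}\label{lem:planes}
Each of the following instructions takes the machine from rest to rest and changes only the plane $A$.
\begin{enumerate}
\item In $O(1)$ tilts: set $A$ to $0$; set $A$ to the pointwise $\NAND$ of planes $B,C\ne A$; set the bit $A(0,0)$ to $1$; translate $A$ by $(1,0)$ on the torus $\Z_q^2$.
\item In $O(\log n)$ tilts: translate $A$ by $(\pm2^j,0)$ or $(0,\pm2^j)$, for any $0\le j<\kappa$.
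\end{enumerate}
\end{lemma}

\begin{proof}
To clear $A$, use $\mv(A^1\to A^0)$. For $\NAND$, use
\[
\mv(A^0\to A^1),\quad \mv(A^1\to z\mid B^1),\quad \mv(z\to A^0\mid C^1),\quad \mv(z\to A^1).
\]
The token ends in $A^0$ exactly when $B=C=1$. To set the bit at the origin, use the stations with $Y=\{0\}$ and $s=1-q$. There the hands of site $q-1$ are over site $0$ of tray $0$, and all other hands face solid tray. Lift from $A^0$ and drop into $A^1$.

To permute the bits of $A$, it suffices to apply the permutation first to the contents of the slots $A^0$ and then to those of the slots $A^1$. In each case we lift from all slots of that name, which leaves them all empty, and then drop into them as follows.

\emph{Rotating rows.} Drop once with $s=g$ and once with $s=g-q$. The token taken from $(x,y)$ is delivered by the first drop if $x+g(y)<q$, and by the second otherwise. It arrives at $(x+g(y)\bmod q,\,y)$. Our three choices of $g$ give the translation by $(1,0)$, the shear $(x,y)\mapsto(x+y,y)$ and its inverse, each in $O(1)$ tilts.

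\emph{Vertical translations.} The unshuffle sends position $p$ to $p/2$ if $p$ is even and to $(p+q)/2$ if $p$ is odd. So it multiplies positions by $2^{-1}$ modulo $q$. After $i$ unshuffles from home order, the tray cyclically above tray $y$ is tray $y+2^i$. Since $2^\kappa\equiv1\pmod q$, home order recurs after every $\kappa$ unshuffles. Lift when the number of unshuffles is $i$ modulo $\kappa$, drop when it is $i'$, and continue to home order. A token from tray $y$ is picked up by tray $y+2^i$ and left on tray $y+2^i-2^{i'}$. The choices $(i,i')=(j+1,j)$ and $(j,j+1)$ give the translations by $(0,2^j)$ and $(0,-2^j)$. At most $3\kappa$ unshuffles are used.

\emph{Horizontal translations.} For $b=\pm2^j$, translate by $(0,b)$, shear, translate by $(0,-b)$, and undo the shear:
\[
(x,y)\mapsto(x,y+b)\mapsto(x+y+b,y+b)\mapsto(x+y+b,y)\mapsto(x+b,y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:print}
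Let $X$ be a picture on $[0,w)\times[0,h)$ with $w,h\le n$. Suppose the machine is at rest, and for each $c\in\{0,\dots,k\}$ a plane $M_c$ is $1$ exactly where $X$ has the entry $c$. Then the machine prints $X$ in $O(\log n)$ tilts.
\end{lemma}

\begin{proof}
For each $c$, perform $\mv(I_c\to o\mid M_c^1)$. The planes $M_c$ have disjoint supports, so Lemma~\ref{lem:cmove} applies. Each site of the picture now has a token of the right kind in slot $o$, and all other output slots are empty. Drop the wide tokens into the gates. Apply $\kappa-1$ unshuffles, which puts tray $y$ in position $2y\bmod q$, and lift from $o$. For each $y<h$, row $y$ of $X$ is now in the narrow hands of the tray in position $2y+1$. All other hands are empty.

Go to the print station and apply $\langle E,S\rangle$. As in Lemma~\ref{lem:stations}(3), row $y$ falls into the chute below position $2y+1$. Tilt $E$. The upper tiles of these tokens leave the board. The lower tiles stop against the east wall of the shaft, in their original order, and form row $y$ of $X$. Tilt $S$. The rows occupy the same $w$ columns, so they land flat on one another in the pit and form $X$.

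Finally, $\langle W,S,E\rangle$ takes the stack, with all remaining tokens, to corridor $J$ and out through the exit. The picture is a solid rectangle inside the pit, so these three tilts only translate it.
\end{proof}

\section{Patterns and General Shapes}\label{sec:patterns}

We now program the tray machine, with the tilt sequence as its instruction stream. Since $\NAND$ is available, we freely use copying and all pointwise Boolean operations, at the price of a constant number of scratch planes.

\subsection{The Parallel Constructor: Construction}

We work in the \emph{window} $[0,n)^2\subset\Z_q^2$, and give the site $(x,y)$ the \emph{index} $x+ny$. For $0\le l<2\log n$, let $v_l$ be the translation that adds $2^l$ to an index whose bit $l$ is zero. Thus $v_l=(2^l,0)$ for $l<\log n$, and $v_l=(0,2^l/n)$ otherwise. We write $D+v$ for the plane $D$ translated by $v$.

\paragraph{Loading.}
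A string of $K\le n^2$ bits is written into a zero plane $A$ as follows. Cut the string into rows of $n$ bits and process the rows from last to first. Build each row in a zero buffer plane, from its last bit to its first: translate the buffer by $(1,0)$, and then set the origin if the bit is $1$. When the row is complete, translate $A$ by $(0,1)$, take the OR of $A$ and the buffer, and clear the buffer. This costs $O(1)$ tilts per bit and $O(\log n)$ per row, so $O(K+\log n)$ in total.

\paragraph{Masks.}
Let $F_j$ be the plane that marks the window sites whose index has bit $j$ equal to $1$. To produce it, start with the plane $D$ whose only $1$ is at the origin. For each $l\ne j$ replace $D$ by $D\vee(D+v_l)$, and for $l=j$ replace $D$ by $D+v_j$. This costs $O(\log^2n)$ tilts. Using the first rule for every $l$ produces the mask of the whole window. Masks are regenerated when needed, so they occupy only a constant number of planes.

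\paragraph{Exchanges.}
At each site of the window, the plane
\[
\bigl((D+v_j)\wedge F_j\bigr)\vee\bigl((D-v_j)\wedge\neg F_j\bigr)
\]
holds the value of $D$ at the site whose index differs in bit $j$ alone. So an exchange along any dimension of the hypercube of indices costs $O(\log^2n)$ tilts.

\paragraph{Words.}
Group the window into $p=n^2/\omega$ \emph{nodes}, where node $u$ owns the indices $u\omega,\dots,u\omega+\omega-1$. These lie in a single row. A plane gives every node one $\omega$-bit register. Exchanges along the index bits $j\ge\log\omega$ connect the nodes as a hypercube.

Suppose that every node is to set bit $c$ of its register $C$ to the $\NAND$ of bit $a$ of $A$ and bit $b$ of $B$. Translate copies of $A$ and $B$ by $(c-a,0)$ and $(c-b,0)$, and take their $\NAND$. Then write the result into $C$ at the sites whose index is $c$ modulo $\omega$. These sites are marked by a conjunction of $\log\omega$ masks or their complements. The cost is $\polylog n$ tilts. The masks also supply constants and the bits of $u$.

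Each arithmetic, Boolean, shift or comparison instruction on words has a straight-line program with $\omega^{O(1)}$ gates and $O(\omega)$ bits of storage, by the school methods. The same is true of an instruction executed only where a flag bit is set. So any such instruction can be applied at all nodes at once in $\polylog n$ tilts, using a constant number of planes.

\subsection{The Parallel Constructor: Formal Results}

We need one result on routing. A \emph{hypercube instruction} is either a word instruction applied at all nodes, possibly subject to a local flag, or an exchange of one register along one dimension.

\begin{theorem}[Nassimi and Sahni~\cite{ns}]\label{thm:ns}
Consider a hypercube of $p$ nodes, each knowing its index and having a constant number of registers of $\Theta(\log p)$ bits. Each of the following tasks is performed by a fixed sequence of $O(\log^2p)$ hypercube instructions.
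\begin{enumerate}
\item Every node may name an arbitrary node and receives a copy of a given register of that node.
\item Every node may send a word to an arbitrary node, provided that no two words have the same destination.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:pram}
For a suitable constant $r$, the tray machine can hold the state of $\mathcal M_n$, with each bank stored in one plane. One fixed sequence of $\polylog n$ tilts advances this state by one step.
\end{lemma}

\begin{proof}
Node $u$ holds the registers of processor $u$ and word $u$ of every bank. To simulate a step, fetch the instructions and any memory operands by Theorem~\ref{thm:ns}(1). Then go through the constantly many instruction types, executing each at the nodes whose current instruction has that type. Finally perform the stores by Theorem~\ref{thm:ns}(2), one bank at a time. This is a fixed sequence of $O(\log^2 n)$ hypercube instructions, each costing $\polylog n$ tilts. The number of planes depends only on the constants in the definition of $\mathcal M_n$.
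\end{proof}

Let $U_n$ be the initial configuration of the tray machine with this value of $r$.

\begin{theorem}\label{thm:main}
The configuration $U_n$ has size $O(n^2)$, uses $k+5$ labels, and contains only $1\times1$ polyominoes. For every picture $X$ that fits in an $n\times n$ box:
\begin{enumerate}
\item $U_n$ prints $X$ in $O(n^2)$ tilts;
\item if a program $\pi$ draws $X$ in time $t$ on $\mathcal M_n$, then $U_n$ prints $X$ in $O(|\pi|)+t\cdot\polylog n$ tilts.
\end{enumerate}
In particular, $U_n$ is strongly universal for $k$-colored rectangles and weakly universal for $k$-colored connected shapes in this box. The hidden constants depend only on $k$.
\end{theorem}

\begin{proof}
Bring the machine to rest by Lemma~\ref{lem:setup}. For (1), load the planes $M_0,\dots,M_k$ directly and apply Lemma~\ref{lem:print}. For (2), load $\pi$ into the plane of the program bank and apply Lemma~\ref{lem:pram} $t$ times. Intersect the output planes with the window mask, and apply Lemma~\ref{lem:print}.
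\end{proof}

The tilt sequence in (2) is obtained directly from $\pi$ and $t$. Whoever tilts the board never has to compute the picture.

\paragraph{Locally Computable Pictures.}
The following special case involves no parallel programming. Its hypothesis is that of the time-bounded Kolmogorov complexity $\mathrm{KT}$ of Allender et al.~\cite{kt}.

\begin{corollary}\label{cor:local}
Fix a sequential algorithm that runs in $\polylog n$ time and space. Suppose that, given $(x,y)$ and random access to a string of $K$ bits, it returns the entry of $X$ at $(x,y)$ or reports that $(x,y)$ is outside $X$. If $X$ fits in an $n\times n$ box, then $U_n$ prints $X$ in $O(K)+\polylog n$ tilts.
\end{corollary}

\begin{proof}
The program consists of the algorithm and the string. Divide a work bank among $n^2/\polylog n$ processors, so that each has room to run the algorithm. Each of them computes $\polylog n$ whole words of output, one pixel at a time. Apply Theorem~\ref{thm:main}(2). If the program is longer than $n^2$ bits, apply part (1) instead.
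\end{proof}

Discs, Sierpi\'nski triangles and Hilbert curves all have such descriptions with $K=O(\log n)$. A white square with $v$ black pixels has one with $K=O((v+1)\log n)$, by binary search in a sorted list.

\paragraph{Mass Production.}
Take any shape in an $\ell\times\ell$ box and repeat it periodically, with a line of sand between copies. By Corollary~\ref{cor:local}, $U_n$ produces $\lfloor n/(\ell+1)\rfloor^2$ separate copies, packed in sand, in $O(\ell^2)+\polylog n$ tilts altogether. For a fixed shape, this is polylogarithmic in the number of copies. The pipelines of~\cite{manzoor,tiltassembly,schmidt} spend a constant number of tilts on each copy.

\section{Optimality Results}

We first show that the description term in Theorem~\ref{thm:main} cannot be avoided. We then show that no board can beat parallel computation by more than a polylogarithmic factor.

\subsection{Description Length}

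\begin{lemma}\label{lem:count}
A configuration of size $A$ builds at most $A\cdot4^{T+1}$ different colored shapes in $T$ tilts.
\end{lemma}

\begin{proof}
There are fewer than $4^{T+1}$ sequences of length at most $T$, and each leaves at most $A$ polyominoes.
\end{proof}

So any board of polynomial size needs $\Omega(n^2)$ tilts for some two-colored $n\times n$ square. Similarly, for $v\le n$ there are at least $n^v$ squares with exactly $v$ black pixels, and one of them needs $\frac12v\log n-O(\log n)$ tilts. Corollary~\ref{cor:local} matches this up to a constant factor once $v$ exceeds a fixed power of $\log n$. The same comparison applies to any family with a locally decodable encoding whose length is within a constant factor of the logarithm of the number of members. The board is $U_n$ in every case.

\subsection{A Tilt Is a Shortest-Path Computation}

Consider a tilt $S$ of an arbitrary configuration; the other directions are symmetric. Let $y_u$ be the initial height of tile $u$. Define a weighted directed graph on the tiles and a sink $\bot$, with these edges:
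\begin{enumerate}
\item[(a)] $u\to\bot$ of weight $y_u-y-1$, for each blocked cell of height $y<y_u$ in the column of $u$;
\item[(b)] $u\to v$ of weight $y_u-y_v-1$, for each tile $v$ below $u$ in the same column;
\item[(c)] $u\to v$ of weight $y_u-y_v$, for each tile $v$ that attracts $u$, lies in an adjacent column, and has $y_v\le y_u$;
\item[(d)] $u\to v$ of weight $0$, if $v$ is directly above $u$ and bonded to it.
\end{enumerate}

\begin{lemma}\label{lem:paths}
During the tilt, tile $u$ falls exactly $\dist(u,\bot)$ cells. It leaves the board if this distance is infinite.
\end{lemma}

\begin{proof}
Surround the board by open cells. A stationary polyomino remains stationary, since its supports do not move and new bonds only enlarge it. So each tile $u$ moves in the steps $1,\dots,d(u)$ and never again, for some $d(u)\le\infty$. Put $d(\bot)=0$.

We first check that $d(u)\le d(v)+g$ for every edge $u\to v$ of weight $g$. For (a) and (b), this holds because a tile cannot pass a blocked cell or another tile in its column. For (d), the two tiles belong to one polyomino. For (c), suppose that $d(v)$ is finite and that $u$ moves for $d(v)+g$ steps. Then $u$ is beside the stationary tile $v$, is bonded to it, and moves no further. Summing along a path gives $d(u)\le\dist(u,\bot)$.

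We prove the reverse inequality by induction on $t=d(u)<\infty$. After $t$ steps, $u$ is stationary. So at that time there is a chain of tiles $u=u_0,\dots,u_m$, each bonded to the next or directly above it, with $u_m$ directly above a blocked cell. All of them have $d(u_i)\le t$. Let $i$ be maximal with $d(u_0)=\dots=d(u_i)=t$. These tiles have moved together, so they had the same relative positions at the start. They therefore form a path of weight $0$ in the graph.

If $i=m$, an edge (a) of weight $t$ completes the path. Otherwise let $v=u_{i+1}$, so that $d(v)<t$. At time $t$, the tile $u_i$ cannot be directly below $v$. If it were, then having moved farther than $v$, it would have started at or above $v$ in the same column. So $u_i$ is directly above $v$, or beside $v$ and bonded to it. This gives an edge $u_i\to v$ of type (b) or (c), whose weight is exactly $t-d(v)$. By induction, $\dist(u,\bot)\le t-d(v)+\dist(v,\bot)\le t$.
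\end{proof}

\begin{lemma}\label{lem:onetilt}
For a configuration of size $A$ with a bounded number of labels, the result of a tilt can be computed on a PRAM in $O(\log^3A)$ time, with $O(A^{3/2})$ processors and words of memory.
\end{lemma}

\begin{proof}
We first replace the long edges by local ones. Give each cell one extra vertex for each label, and one for a symbol $*$. Join each extra vertex to the corresponding vertex of the cell below by an edge of weight $1$. Then add the following edges of weight $0$.
\begin{itemize}
\item Each tile points to the $*$-vertex of the cell below it. Each $*$-vertex points to the tile in its own cell, if there is one, or to $\bot$ if the cell is blocked.
\item Each tile with label $a$ points to the $a$-vertices of the cells on its left and right. Each $a$-vertex points to the tile in its own cell, if that tile attracts $a$.
\end{itemize}
Keep the edges (d). Paths through the extra vertices reproduce exactly the edges (a), (b) and (c). Each cell now has $O(1)$ vertices, and every edge other than those into $\bot$ stays within a cell or joins adjacent cells.

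The rest is the standard separator method~\cite{cohen}. Halve the board recursively, always cutting the longer side. A part with $\alpha$ cells has $O(\sqrt\alpha)$ cells adjacent to the rest of the board. Call their vertices, together with $\bot$, the \emph{portals} of the part.

Working upward from single cells, compute the distances within each part between all portals of its two halves. Given the results for the halves, this is an all-pairs problem on $O(\sqrt\alpha)$ vertices. Repeated min-plus squaring solves it in $O(\log^2 A)$ time with $O(\alpha^{3/2})$ processors. Then work downward. A path to $\bot$ from inside a part must pass through a portal of that part. So once the true distances to $\bot$ are known for the portals of a part, one min-plus product gives them for the portals of its halves.

There are $O(\log A)$ levels, and the sum of $\alpha^{3/2}$ over all parts is $O(A^{3/2})$. Finally, move each tile as prescribed by Lemma~\ref{lem:paths}.
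\end{proof}

\subsection{No Board Is Much Faster}

A program \emph{describes} a configuration if it writes the contents of all cells, and the attraction relation, into memory.

\begin{theorem}\label{thm:optimal}
Let $C$ be a configuration of size $A$ with a bounded number of labels. Suppose that a program $\pi_C$ describes $C$ in time $t_C$, using at most $B$ processors and words, where $B\ge A^{3/2}$. Let $n^2\ge cB\log B$, for a constant $c$ that depends only on $k$ and the bound on the number of labels. If $C$ builds a colored shape $X$ in $T$ tilts, and $X$ fits in an $n\times n$ box, then $U_n$ prints $X$ in
\[
O(|\pi_C|)+(t_C+T)\cdot\polylog n
\]
tilts.
\end{theorem}

\begin{proof}
Form a program from $\pi_C$, the tilt sequence, the map from labels to colors, and the final location of one tile of $X$. Its length is $O(|\pi_C|+T+\log A)$. It runs $\pi_C$ and then applies Lemma~\ref{lem:onetilt} once for each tilt. Next it finds the polyomino containing the given location. For this it uses the same shortest-path routine, on the graph of bonds with the given tile joined to $\bot$. It then computes the bounding box of this polyomino and fills the output banks.

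The program takes $(t_C+T)\cdot\polylog n$ time and uses $O(B)$ processors and words of work space. For large enough $c$, these are available on $\mathcal M_n$. If the program has at most $n^2$ bits, apply Theorem~\ref{thm:main}(2). Otherwise $n^2=O(|\pi_C|+T+\log A)$, and Theorem~\ref{thm:main}(1) gives the bound.
\end{proof}

The term $|\pi_C|$ is necessary. A board made for one picture prints it in two tilts, by the packing used in Lemma~\ref{lem:setup}, whereas Lemma~\ref{lem:count} shows that $U_n$ needs $\Omega(n^2)$ tilts for most two-colored squares. For a regular layout, the term is negligible. If each cell can be computed from its coordinates and the dimensions of the board in polylogarithmic time, then $|\pi_C|=O(\log A)$ and $t_C=\polylog A$, with $B=O(A^{3/2})$.

We conclude with a characterization of fast assembly. Call a family of programs indexed by $m$ \emph{fast} if their lengths and running times are $\polylog m$ and they run on $\mathcal M_n$ with $n=m^{O(1)}$.

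\begin{corollary}\label{cor:char}
Let $X_m$ be a colored shape in an $m\times m$ box, for each $m$. The following are equivalent.
\begin{enumerate}
\item Fast programs draw the shapes $X_m$.
\item For some $n=m^{O(1)}$, the configuration $U_n$ prints $X_m$ in $\polylog m$ tilts.
\item Some configurations with a bounded number of labels, described by fast programs, build the shapes $X_m$ in $\polylog m$ tilts.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} shows that (1) implies (2). The content of each cell of $U_n$ is determined from its coordinates and $n$ by a constant number of arithmetic operations, so (2) implies (3). If (3) holds, the programs in the proof of Theorem~\ref{thm:optimal} are fast, which gives (1).
\end{proof}

\section{Future Work}

Our constructor leaves sand around a non-rectangular shape and inside its holes. We do not know whether every shape with a fast description can be built in polylogarithmically many tilts with no helper tiles left over. A negative answer would exhibit a geometric obstacle to speed, in addition to the computational ones studied here.

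The exponent $3/2$ in Theorem~\ref{thm:optimal} comes only from the shortest-path computation. An algorithm for the graphs of Lemma~\ref{lem:paths} with polylogarithmic time and nearly linear work would make $U_n$ nearly optimal in size and in tilts simultaneously. One may also ask for a single board that simulates all others with constant slowdown.

Finally, our constants are large and our board has holes. It would be interesting to obtain the same bounds on a hole-free board, or with only the colors and sand as labels.

\end{document}
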